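# Multitasking network with fast noise: how many patterns are retrieved

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the multitasking associative network with $P=o(N)$ patterns, as a function of the noise level $T$ and of the dilution $d$ of the pattern entries, without any ansatz on the overlaps. For $d<2/3$ we prove that parallel retrieval saturates: the number of non-zero overlaps at equilibrium is bounded uniformly in $P$, and further patterns leave the free energy exactly unchanged. For $d\ge 2/3$ we find a sharp noise threshold, of order $\ln P/\sqrt P$. Above it the symmetric mixture of all patterns is the only stable state, and below it this mixture is unstable. The two regimes are joined by an infinite staircase of equilibrium phases. These are symmetric mixtures of $p$ patterns, even and odd, with $p$ diverging as $(2/3-d)^{-1}$, and they all meet at $(d,T)=(2/3,1/3)$. Finally, we solve the two-pattern network on the whole plane.

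## 1 Introduction

Since the work of Hopfield [1] and of Amit, Gutfreund and Sompolinsky [2], the abilities of an associative network have been read from the minima of its free energy. With binary patterns at low load, the global minima retrieve one pattern and mixtures are at best metastable. When the patterns contain blank entries, retrieving one of them leaves neurons available for the others, and mixtures can become the equilibrium states. This is the multitasking network of [3].

Its phase diagram was drawn by Agliari, Barra, Galluzzi and Isopi [4]. They tested the local stability of pure, parallel and symmetric states, solving the resulting conditions numerically for small $P$. Bartolucci and Annibale [5] studied the dynamics. By expanding around the critical line $T=1-d$, they showed that the symmetric mixture of all patterns is stable there when $d>2/3$. At this value the fourth cumulant of the entries changes sign, a criterion that goes back to [2]. Recent extensions to learning [6] and to three-state neurons [7] use the same hierarchical and symmetric candidates.

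On the rigorous side, undiluted patterns at sublinear load are well understood [8]. At extensive load, the free energy has recently been reduced to that of a Gaussian model with $k$ retained binary patterns, with $k\to\infty$ [9,10]. For undiluted patterns $k=1$ suffices [9]. With blank entries this last fact fails already at low load, and the number of patterns taking part in equilibrium becomes the main unknown.

Here we address this question for global minimizers and, in several regions, classify all the local ones. In particular, we find infinitely many equilibrium phases that are absent from the diagrams of [4,5].

In Section 2 we define the model and rewrite its self-consistency equations in Fourier form. In Section 3 we prove the saturation of parallel retrieval. In Section 4 we classify the stable states and assemble the phase diagram. Section 5 discusses the results and their limits.

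## 2 The multitasking associative network

We take $N$ neurons $\sigma_i=\pm1$ and $P$ patterns with independent entries,
$$\mathbb P(\xi_i^\mu=0)=d,\qquad \mathbb P(\xi^\mu_i=\pm1)=a/2,\qquad a=1-d\in(0,1].$$
The overlaps are $m_\mu=N^{-1}\sum_i\xi_i^\mu\sigma_i$. Up to a constant of size at most $P/2$, the Hebbian Hamiltonian is $H_N=-\frac N2|\mathbf m|^2$. We call $Z_N$ the partition function at noise $T=1/\beta>0$.

It is convenient to set
$$\mathbf x=\beta\mathbf m,\qquad h=\sum_\mu x_\mu\xi^\mu,\qquad \tau=T/a,\qquad g(s)=\ln\cosh s-\tfrac\tau2s^2 .$$
The free energy of [4] is $-T(\ln 2+\Phi)$, where
$$\Phi(\mathbf x)=\mathbb E\ln\cosh h-\tfrac T2|\mathbf x|^2=\mathbb E\,g(h),\tag{1}$$
and the self-consistency equations are
$$Tx_\mu=\mathbb E\,\xi^\mu\tanh h .\tag{2}$$
Every solution satisfies $T|\mathbf x|^2=\mathbb E\,h\tanh h\le\mathbb E|h|$, so $|\mathbf x|\le\beta$.

A solution is *stable* if the Hessian of $\Phi$ is negative semidefinite, and *strictly stable* if it is negative definite. Every local minimum of the free energy is thus stable. An *equilibrium state* is a global maximizer of $\Phi$. We identify states that differ by permutations or signs, and take $x_\mu\ge0$. A *$p$-mixture* is a solution with exactly $p$ non-zero entries, all equal. The case $p=1$ is the pure state.

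Throughout, $Z$ is a standard Gaussian variable, and $c,C$ are positive constants that may change from line to line.

### 2.1 Statistical mechanics analysis at sublinear load

We first check, by the standard route (cf. [8]), that equilibrium states describe the Gibbs measure whenever $P/N\to0$.

Symmetrization and the contraction principle [13, Lemma 6.3 and Theorem 4.12] give, for every 1-Lipschitz $F$ with $F(0)=0$,
$$\mathbb E\sup_{|\mathbf x|\le\rho}\Big|\frac1N\sum_iF(\boldsymbol\xi_i\cdot\mathbf x)-\mathbb EF(h)\Big|\le4\rho\sqrt{P/N}.$$
Taking $F=|\cdot|$ shows that, with probability tending to one, $|\mathbf m|\le2$ for all $\sigma$. Taking $F=\ln\cosh$ shows that the empirical version $\Phi_N$ of (1) is uniformly close to $\Phi$ on the ball $\mathcal B$ of radius $\rho=2\beta+1$.

Draw $\sigma$ from the Gibbs measure and put $\mathbf X=\beta\mathbf m+\sqrt{\beta/N}\,\mathbf W$, with $\mathbf W$ standard Gaussian in $\mathbb R^P$. Then $|\mathbf X-\beta\mathbf m|\to0$ in probability, so $\mathbf X\in\mathcal B$ with probability tending to one. The density of $\mathbf X$ is
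$$2^NZ_N^{-1}(NT/2\pi)^{P/2}e^{N\Phi_N(\mathbf x)} .$$
A shift of the Gaussian integral, Jensen's inequality and the convexity of $\ln\cosh$ give $Z_N\ge2^Ne^{N\Phi_N(\mathbf x)}$ for every $\mathbf x$. On the other hand,
$$(NT/2\pi)^{P/2}\,\mathrm{vol}(\mathcal B)\le(eNT\rho^2/P)^{P/2}=e^{o(N)}.$$
Since $\Phi$ is Lipschitz on $\mathcal B$ uniformly in $P$, we conclude that, in probability,
$$N^{-1}\ln Z_N-\ln2-\max\Phi\to0,\qquad \Phi(\beta\mathbf m)-\max\Phi\to0 .\tag{3}$$

To handle diverging $P$, we define a state with $P=\infty$ to be a pair $(\mathbf x,v)\in\ell^2\times[0,\infty)$, with
$$h=\sum_\mu x_\mu\xi^\mu+\sqrt v\,Z,\qquad\Phi(\mathbf x,v)=\mathbb E\,g(h).$$
The Gaussian term collects infinitely many vanishing overlaps, as in [9,10].

Indeed, take a bounded sequence $\mathbf x^{(n)}$ with entries in decreasing order. Along a subsequence it converges entrywise to some $\mathbf x$, and $a|\mathbf x^{(n)}|^2\to a|\mathbf x|^2+v$. Since $x^{(n)}_\mu\le C/\sqrt\mu$, Lindeberg's theorem gives convergence of the fields in law. As $\ln\cosh$ grows linearly, $\Phi(\mathbf x^{(n)})\to\Phi(\mathbf x,v)$. Every pair $(\mathbf x,v)$ is such a limit.

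Hence, as $P\to\infty$, bounded asymptotically maximizing sequences accumulate only at equilibrium states of the problem with $P=\infty$. The convergence is in norm when $v=0$.

### 2.2 Fourier form of the self-consistency equations

Let $d>1/2$, so that $\varphi(u)=\mathbb Ee^{iu\xi}=d+a\cos u$ is positive. We follow Haagerup's approach to Khinchin inequalities [11], in which this positivity was exploited in [12]. Integrating the Fourier representation of $\operatorname{sech}^2$ twice gives
$$\mathbb E\ln\cosh h=\int_0^\infty(1-\chi(t))\,d\nu(t),\qquad \chi(t)=\prod_\mu\varphi(tx_\mu),\qquad d\nu=\frac{dt}{t\sinh(\pi t/2)} .\tag{4}$$
Define $w$ by
$$1+w(u^2)=\frac{\sin u}{u\varphi(u)},\qquad\text{so that}\qquad-\ln\varphi(u)=\frac a2\int_0^{u^2}(1+w(s))\,ds .$$
The function $w$ and each of its derivatives are bounded on $[0,\infty)$, and $w(\infty)=-1$. With $\varepsilon=2/3-d$ we have
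$$\varphi(u)w(u^2)=\varepsilon(1-\cos u)-\Theta(u),\qquad\Theta(u)=\frac{2+\cos u}3-\frac{\sin u}u .\tag{5}$$
The derivative of $u-3\sin u/(2+\cos u)$ is $(1-\cos u)^2/(2+\cos u)^2$, so $\Theta>0$ for $u>0$. This is the Cusa–Huygens inequality. Also $\Theta\sim u^4/180$ at the origin, and $\Theta\ge1/3-1/u$. Therefore
$$\Theta(u)\ge c\min(u^4,1),\qquad w(s)=\frac\varepsilon2s-\Big(\frac1{180}+O(\varepsilon)\Big)s^2+O(s^3).\tag{6}$$

To a given state we attach $y_\mu=x_\mu^2$ and
$$q(y)=\int t^2w(t^2y)\chi\,d\nu,\qquad\lambda=\tau-\int t^2\chi\,d\nu=\tau-\mathbb E\operatorname{sech}^2h .$$
Differentiating (4), we get
$$\frac{\partial\Phi}{\partial y_\mu}=\frac a2[q(y_\mu)-\lambda],$$
$$\frac{\partial^2\Phi}{\partial y_\mu\partial y_{\mu'}}=\frac a2q'(y_\mu)\delta_{\mu\mu'}-\frac{a^2}4\int t^4[1+w(t^2y_\mu)][1+w(t^2y_{\mu'})]\chi\,d\nu .$$
A stable state therefore satisfies
$$q(y_\mu)=\lambda\ \text{ whenever }y_\mu>0,\qquad\lambda\ge0\ \text{ if some }y_\mu=0.\tag{7}$$
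Moreover, for every zero-sum vector $(b_\mu)$ supported on its non-zero entries,
$$\sum_\mu q'(y_\mu)b_\mu^2\le\frac a2\int t^4\Big(\sum_\mu b_\mu w(t^2y_\mu)\Big)^2\chi\,d\nu .\tag{8}$$
All the non-zero $y_\mu$ thus lie on one level set of a single function $q$. The positivity of $\chi$ will let us control the shape of $q$ without knowing the state.

## 3 The saturation of parallel retrieval

In [4] it is argued, within the parallel ansatz, that noise erases the weakest overlaps of a hierarchy. That argument does not exclude a state in which very many small overlaps cooperate. We show that this never happens at equilibrium for $d<2/3$. Section 4.2 shows that this range is optimal.

**Theorem 1.** *Let $0\le d<2/3$ and $T>0$. There is a finite $K(d,T)$ such that, for every $P\le\infty$, every equilibrium state has at most $K$ non-zero overlaps and no Gaussian part. In particular, for all $P\ge K$ the free energy equals that of the $K$-pattern network, and the equilibrium states are those of that network completed with zeros.*

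We argue by contradiction. If the statement fails, there are equilibrium fields $h_n$, each for some $P_n\le\infty$, such that either $v_n>0$ for all $n$, or the $n$-th state has at least $2n$ non-zero entries.

From $0\le\Phi\le(\mathbb Eh^2)^{1/2}-\tau\mathbb Eh^2/2$ we see that the variances are bounded. We may thus assume that $h_n\to h_\infty$ in law. Then $c_{j,n}=\mathbb Eg^{(2j)}(h_n)$ converges to $c_{j,\infty}=\mathbb Eg^{(2j)}(h_\infty)$ for every $j\ge1$.

### 3.1 Exchanging weak patterns

Write $M_r(s)=\mathbb Ee^{sr}$, and let $[s^j]$ extract a Taylor coefficient. Let $M(s)=d+a\cosh s$, and let $\kappa_{2j}$ be the cumulants of $\xi$.

Suppose that $h=h'+r$, and let $r'$ be a replacement for $r$. Both $r$ and $r'$ are symmetric and independent of $h'$, and their moments of order $j$ are $O(\delta^j)$, with $\delta\le1$. Put $c_j=\mathbb Eg^{(2j)}(h)$ and $c_j'=\mathbb Eg^{(2j)}(h')$. The derivatives of $g$ of order at least two are bounded, so for fixed $k\ge1$ and $0\le j\le k$,
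$$c_j=\sum_{i=0}^{k-j}c'_{j+i}[s^{2i}]M_r+O(\delta^{2(k-j)+2}).$$
Hence, for any even power series $F$ with $[s^{2j}]F=O(\delta^{2j})$,
$$\sum_{j=0}^kc_j[s^{2j}]\frac F{M_r}=\sum_{j=0}^kc'_j[s^{2j}]F+O(\delta^{2k+2}).$$
For $F=M_{r'}$, the right-hand side is the Taylor expansion of $\mathbb Eg(h'+r')$. Thus
$$\mathbb Eg(h'+r')-\mathbb Eg(h)=\sum_{j=1}^kc_j[s^{2j}]\frac{M_{r'}}{M_r}+O(\delta^{2k+2}).\tag{9}$$
For $F=s\,dM_r/ds$ and $r=x_\mu\xi^\mu$, it is the expansion of $\mathbb E\,rg'(h)$, which vanishes by (2). This gives the familiar cumulant expansion
$$\sum_{j=1}^k\frac{c_j\kappa_{2j}}{(2j-1)!}\,y_\mu^{\,j-1}=O(y_\mu^k),\qquad 0<y_\mu\le1.\tag{10}$$

We now choose $k\ge2$ such that $c_{k,\infty}\kappa_{2k}\ne0$.

If $1/2<d<2/3$ we take $k=2$. Indeed $\kappa_4=a(1-3a)\neq0$. The characteristic function $\chi_\infty$ of $h_\infty$ is non-negative, so $c_{2,\infty}=-\int t^4\chi_\infty\,d\nu<0$.

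If $d\le1/2$, all zeros of $M$ are imaginary, as for the Lee–Yang variables of [14]. Hadamard's factorization gives $M(s)=\prod_l(1+s^2/\theta_l^2)$ with real $\theta_l$. Thus $\kappa_{2k}$ is a non-zero multiple of $\sum_l\theta_l^{-2k}$ for every $k$. Moreover, $s\mapsto\mathbb E\operatorname{sech}^2(h_\infty+s)$ is even, analytic, positive and vanishes at infinity. It is not constant, so $c_{k,\infty}\ne0$ for some $k\ge2$.

### 3.2 The emergence of clusters

Suppose that the $n$-th state has at least $2n$ non-zero entries. The left-hand side of (10) is a polynomial of degree $k-1$ whose leading coefficient stays away from zero. Calling $\rho_{i,n}$ its complex roots, we have
$$\prod_{i=1}^{k-1}|1-\rho_{i,n}/y_\mu|\le Cy_\mu .$$
The entries of rank $n+1,\dots,2n$ have $y_\mu\le C/n$. Each of them therefore satisfies $|1-\rho_{i,n}/y_\mu|\le(C/n)^{1/(k-1)}$ for some $i$, and at least $n/(k-1)$ of them share the same $i$. So there is a sequence $\delta_n\to0$ such that a diverging number of entries equal $\delta_n(1+o(1))$.

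### 3.3 The failure of clusters

Fix an integer $\ell\ge1$ and a real $b$. Remove $\ell$ entries of the cluster, and give amplitude $b\delta_n$ to one of the patterns thus freed. At equilibrium this cannot increase $\Phi$.

Put $S_n=\sum_{j=1}^k|c_{j,n}|\delta_n^{2j}\ge c\,\delta_n^{2k}$. Along a subsequence independent of $\ell$ and $b$, we have $c_{j,n}\delta_n^{2j}/S_n\to e_j$, with $\sum_j|e_j|=1$. Dividing (9) by $S_n$ gives, in the limit,
$$\sum_{j=1}^ke_j[s^{2j}]\,M(bs)M(s)^{-\ell}\le0.\tag{11}$$

If instead $v_n>0$ for all $n$, take $\delta_n=\min(\sqrt{v_n},1)/n$. Remove a Gaussian of variance $a\ell\delta_n^2$ and add a new pattern with amplitude $b\delta_n$. This yields (11) with $e^{-a\ell s^2/2}$ in place of $M(s)^{-\ell}$.

Let $J\le k$ be the largest index with $e_J\ne0$. In both cases set $b=\zeta\sqrt{a\ell}$, divide by $(a\ell)^J$ and let $\ell\to\infty$. We obtain $e_J[s^{2J}]M(\zeta s)e^{-s^2/2}\le0$. In terms of the monic Hermite polynomials, this reads
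$$e_J\,\big[d\,\mathrm{He}_{2J}(0)+a\,\mathrm{He}_{2J}(\zeta)\big]\le0\qquad\text{for all real }\zeta.\tag{12}$$
The bracket is positive for large $\zeta$. It also takes a negative value, as follows.

- If $J$ is odd, take $\zeta=0$.
- If $J=2$, take $\zeta=\sqrt3$, where the bracket equals $3d-6a=9d-6<0$.
- If $J\ge4$ is even, then $k>2$, so $d\le1/2\le a$. We use Sonin's argument [15]. For $H=\mathrm{He}_{2J}$, the function $H^2+H'^2/(2J)$ has derivative $\zeta H'^2/J$. At the first positive critical point of $H$, where $H$ is negative, we thus have $H<-H(0)$, and the bracket is negative.

The bracket takes both signs, contradicting (12). Theorem 1 is proved. ∎

From now on $K(d,T)$ denotes the smallest admissible constant. For $d>0$ it diverges as $T\to0$. Indeed, a stable state with $p<P$ non-zero entries obeys $\tau\ge\mathbb E\operatorname{sech}^2h\ge d^p$, so $K\ge\ln(a/T)/\ln(1/d)$.

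## 4 Stability analysis and classification of the states

### 4.1 Paramagnetic state and mixtures

Since $h\tanh h<h^2$ for $h\ne0$, the only solution of (2) for $T\ge a$ is $\mathbf x=0$. From now on $T<a$, and this solution is unstable.

With $h_0=p^{-1/2}\sum_{\mu\le p}\xi^\mu$, the norm $r$ of a $p$-mixture solves
$$r^{-1}\,\mathbb E\,h_0\tanh(rh_0)=T.\tag{13}$$
The left-hand side decreases from $a$ to $0$ with negative derivative. So there is exactly one $p$-mixture, and its radial Hessian eigenvalue is negative. For $d>1/2$ and $y=r^2/p$, Section 2.2 gives the other eigenvalues:
$$2ay\,q'(y)\quad(p-1\text{ times}),\qquad-a\,q(y)\quad(P-p\text{ times}).\tag{14}$$

We will also need the Gaussian counterpart of (13). Let $V>0$ be the unique solution of
$$\mathbb E\operatorname{sech}^2(\sqrt V Z)=\tau,\qquad\text{and put}\qquad J_k=\int t^ke^{-Vt^2/2}d\nu.\tag{15}$$
Gaussian integration by parts gives $\tau V\le\sqrt V$, hence $V/a\le\beta^2$.

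### 4.2 Fully symmetric state

For $2/3\le d<1$ define
$$T_P=\gamma\sqrt{\frac{2(1-d)}{\pi^5}}\;\frac{\ln P}{\sqrt P},\qquad\gamma=\begin{cases}1,&d>2/3,\\2,&d=2/3.\end{cases}$$

**Theorem 2.** *Let $2/3\le d<1$. For every finite $P$ and every $T<1-d$, all the overlaps of a stable state are non-zero. Moreover, given $\eta\in(0,1)$, the following holds for $P\ge P_0(d,\eta)$.*

*(a) If $(1+\eta)T_P\le T<1-d$, the $P$-mixture is the only stable state, and hence the equilibrium state.*

*(b) If $T\le(1-\eta)T_P$, the $P$-mixture is unstable.*

By (5), $w<0$ on $(0,\infty)$, so $q<0$ there. Then (7) forces $\lambda<0$ and excludes vanishing entries. This is the first claim.

The sign of $w$ also gives
$$\varphi(u)>e^{-au^2/2}\qquad(u\ne0).\tag{16}$$
Hence $\mathbb E|h|=\frac2\pi\int_0^\infty(1-\chi)t^{-2}dt\le\sqrt{2a/\pi}\,|\mathbf x|$, and every solution of (2) satisfies
$$\frac{|\mathbf x|}{\sqrt P}\le\bar x:=\beta\sqrt{\frac{2a}{\pi P}},\qquad\text{where}\qquad\frac{\pi^2}{\bar x}=\frac T{T_P}\,\gamma\ln P.\tag{17}$$

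*Uniqueness above the threshold.* By (6), $|w'(s)|\le Cs^{\gamma-1}$ for all $s$, and $w'(s)\le-cs^{\gamma-1}$ on some interval $[0,s_0]$ with $s_0\le1$. Outside any neighbourhood of the origin, $w$ is bounded above by a negative constant. After decreasing $s_0$, we therefore have $w(s')<w(s)$ whenever $s\le s_0$ and $s'>s$.

Suppose that a stable state has $y=\min y_\mu<y'=\max y_\mu$. In the integral for $q(y)-q(y')$, the integrand is non-negative for $t\le t_0=\sqrt{s_0/y}$. For $t\le\sqrt{s_0}\,T$ we also have $t^2y'\le s_0$, and $\chi\ge e^{-1/2}$ by (16). Thus
$$\frac{q(y)-q(y')}{y'^\gamma-y^\gamma}\ge cT^{2\gamma+1}-C\int_{t_0}^\infty t^{2\gamma+2}\chi\,d\nu.\tag{18}$$

Choose $\theta\in(0,1/2)$ with $(1+\eta)(1-\theta)^2>1+\theta$. By (17), the set $S=\{\mu:x_\mu\le(1+\theta)\bar x\}$ has $n\ge cP$ elements. The arithmetic–geometric mean inequality gives
$$\chi(t)\le\frac1n\sum_{\mu\in S}\varphi(tx_\mu)^n.$$
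In each term we substitute $u=tx_\mu\ge\sqrt{s_0}$ and use $t^{2\gamma+2}d\nu\le Ce^{-(1-\theta)\pi t/2}dt/t$. The integral in (18) is then at most
$$C\int_{\sqrt{s_0}}^\infty\exp\Big(-\frac{(1-\theta)\pi u}{2(1+\theta)\bar x}\Big)\varphi(u)^n\,du\le Ce^{-cP}+\frac C{\sqrt P}\exp\Big(-\frac{(1-\theta)^2\pi^2}{(1+\theta)\bar x}\Big).$$
Here we used that $\varphi^n\le e^{-cP}$ on $[\sqrt{s_0},2\pi(1-\theta)]$, that the integral of $\varphi^n$ over a period is $O(P^{-1/2})$, and that $\bar x\to0$.

By (17) this bound is $o(P^{-\gamma-1/2})$, while $T\ge P^{-1/2}$ for large $P$. So $q(y)>q(y')$, contradicting (7). Every stable state is therefore the $P$-mixture. An equilibrium state exists and is stable, which proves (a).

*Instability below the threshold.* Let $x$ be the common entry of the $P$-mixture. The left-hand side of (13) is at least $(\mathbb E|h_0|-1/r)/r$, and $\mathbb E|h_0|\to\sqrt{2a/\pi}$. It therefore exceeds $T$ at $r=(1-\eta/2)\beta\sqrt{2a/\pi}$, for large $P$ and all $T\le T_P$. Hence $x\ge(1-\eta/2)\bar x$, and by (17)
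$$\pi^2/x\le\gamma'\ln P,\qquad\gamma'=\gamma\,\frac{1-\eta}{1-\eta/2}<\gamma .$$

The first eigenvalue in (14) equals $a\Lambda$, where
$$\Lambda=\frac1x\int_0^\infty U(u)\,\varphi(u)^P\,G(u/x)\,du,$$
$$U(u)=\frac{a+d\cos u}{\varphi(u)^2}-\frac{\sin u}{u\varphi(u)},\qquad G(t)=\frac t{\sinh(\pi t/2)} .$$
The function $G$ is bounded, decreasing and has integral one, and $G(t)\ge ce^{-\pi t/2}$. Since $U(u)=2u^2w'(u^2)$, we have $|U|\le C\min(1,u^{2\gamma})$. Moreover $U\ge1/2$ within a fixed distance of each point $2\pi j$, $j\ge1$.

Separating these neighbourhoods, a neighbourhood of the origin and the rest, we find
$$\Lambda\ge\frac c{x\sqrt P}\sum_{j\ge1}e^{-\pi^2j/x}-\frac C{xP^{\gamma+1/2}}-Ce^{-cP}.$$
For $x\ge1$ the first term is at least $cP^{-1/2}$. For $x\le1$ it is at least $cx^{-1}P^{-\gamma'-1/2}$. In both cases it dominates, so $\Lambda>0$ for large $P$. This proves (b). ∎

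For fixed $T$ and $1/2<d<2/3$, the $P$-mixture has $y\le\beta^2/P$ and $q'(y)=\frac\varepsilon2\int t^4\chi\,d\nu+O(y)$, which is positive for large $P$. So, within $d>1/2$, the limiting stability region sought numerically in [4] is exactly the triangle $d\ge2/3$, $0<T<1-d$.

### 4.3 Partial symmetric mixtures

We now take $\varepsilon=2/3-d$ small and positive. With the notation (15), the natural variable and its transition values are
$$z=\frac{VJ_6}{90\,a\,\varepsilon J_4},\qquad z_p=\frac{3p(p+1)}{2(2p+1)} .$$

**Theorem 3.** *Given $T_0\in(0,1/3)$, there are $\varepsilon_0,B,P_0$ such that the following holds for $0<\varepsilon\le\varepsilon_0$, $T_0\le T<1-d$ and $P_0\le P<\infty$.*

*(a) Every stable state is a $p$-mixture, except possibly for states with exactly two non-zero overlaps when $|z-1|\le B\varepsilon$.*

*(b) For $2\le p<P$, the $p$-mixture is strictly stable if $(1+B\varepsilon)z<p<(2-B\varepsilon)z$. A $p$-mixture is unstable if $p<P$ and $p<(1-B\varepsilon)z$, or if $p\ge2$ and $p>(2+B\varepsilon)z$.*

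*(c) If the $p$-mixture is an equilibrium state, then $z\ge(1-B\varepsilon)z_{p-1}$. If also $p<P$, then $z\le(1+B\varepsilon)z_p$.*

*(d) Fix $T\in[T_0,1/3)$. For every sufficiently large integer $p$ there is an open interval of dilutions on which the $p$-mixture is the only equilibrium state, for all $P\ge p$.*

In the derivation all constants depend only on $T_0$. Put
$$R_*=V/a,\qquad Y=90\,\varepsilon J_4/J_6,\qquad I_k=\int t^k\chi\,d\nu .$$
Then $z=R_*/Y$ and $c\varepsilon\le Y\le C\varepsilon$.

*The shape of $q$.* Whenever $|\mathbf x|^2\le2T_0^{-2}$, we have $\chi\ge c$ on $[0,1]$, so $I_4,I_6\ge c$. By (5) and (6), $w(s)\le C\varepsilon s-c\min(s^2,1)$. Hence, for $y\le2T_0^{-2}$,
$$-Cy\le q(y)\le C\varepsilon y-cy^2,\qquad q''(y)=-I_6/90+O(\varepsilon+y).\tag{19}$$
In particular, $q$ is strictly concave on a fixed interval $[0,\delta]$.

Consider a stable state with $\lambda<0$. All its entries are non-zero, so $\lambda=q(\min y_\mu)\ge-C/P$. By (19), all $y_\mu$ lie in $[0,\delta]$ if $P_0$ is large and $\varepsilon_0$ is small. A strictly concave function vanishing at $0$ takes each negative value at most once on this interval. The state is therefore the $P$-mixture.

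If $\lambda\ge0$, then (19) gives $y_\mu\le C_1\varepsilon$ for all $\mu$. We choose $C_1$ so that also $C_1\varepsilon\ge4Y$. By concavity there are at most two distinct non-zero values.

Suppose there are two, $y<y'$. From $q(y)=q(y')$ and (19),
$$q'(y)=\frac{I_6}{180}(y'-y)(1+O(\varepsilon)),\qquad q'(y')=-\frac{I_6}{180}(y'-y)(1+O(\varepsilon)).$$
The value $y$ occurs only once, since otherwise (8) fails for $b=(1,-1)$ placed on two such entries. Let $y'$ occur $l$ times. Apply (8) with weight $1$ on $y$ and weight $-1/l$ on each $y'$. This gives
$$1-1/l+O(\varepsilon)\le C(y'-y)=O(\varepsilon),$$
so $l=1$. A stable state that is not a mixture thus has exactly two non-zero entries.

*The amplitudes.* Suppose that all $y_\mu\le C_1\varepsilon$, and let $R=\sum y_\mu\le2T_0^{-2}$. Since $|w(s)|\le C(\varepsilon s+s^2)$ and $y_\mu\le R$, we have
$$-\ln\chi(t)=aRt^2/2+O\big(\varepsilon R\,(t^4+t^6)\big),\qquad q(y_\mu)=O(\varepsilon R).$$
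Consequently
$$q(y_\mu)-\lambda=\mathbb E\operatorname{sech}^2(\sqrt{aR}\,Z)-\tau+O(\varepsilon R).\tag{20}$$
The Gaussian average has $R$-derivative at most $-c$. At a solution, then, $R=R_*(1+O(\varepsilon))$ and $I_k=J_k(1+O(\varepsilon))$ for $k=4,6$. Using $q'(0)=\varepsilon I_4/2$ and (19), we arrive at
$$q'(s)=\frac{J_6}{180}\big(Y-2s+O(\varepsilon^2)\big),\qquad0\le s\le C_1\varepsilon .\tag{21}$$
For two unequal entries, $q(y)=q(y')$ now gives $R=y+y'=Y(1+O(\varepsilon))$, that is, $z=1+O(\varepsilon)$. This proves (a).

*Interpolating the mixtures.* For real $p\ge\max(1,z/2)$ and $0\le R\le2R_*$, put
$$y=R/p,\qquad\chi(t)=\varphi(t\sqrt y)^p,\qquad\Phi(p,R)=\int(1-\chi)\,d\nu-\frac{TR}2 .$$
Here $y\le\min(R,4Y)$, so the preceding estimates apply. We have $\partial_R\Phi=\frac a2(q(y)-\lambda)$ and
$$\partial_R^2\Phi=\frac{aq'(y)}{2p}-\frac{a^2}4\int t^4[1+w(t^2y)]^2\chi\,d\nu\le C\varepsilon-c<0.$$
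By (20), $\partial_R\Phi$ changes sign on $(0,2R_*)$. So there is a unique maximizing $R$, it depends smoothly on the parameters, and
$$y=\frac{Yz}p(1+O(\varepsilon)).\tag{22}$$
Call the maximum $\Psi(p)$. For integer $p$ it is the value of $\Phi$ at the $p$-mixture.

By (21), $q'(y)$ has the sign of $Y-2y+O(\varepsilon^2)$, and $q(y)$ has the sign of $Y-y+O(\varepsilon^2)$. Together with (14) and (22), this gives (b) for $p\ge z/2$. A stable mixture with $p<P$ has $\lambda\ge0$, so (21) and (22) hold for it in any case, and they force $p\ge(1-O(\varepsilon))z$. This completes (b).

*Comparing free energies.* Differentiating in $p$ at the optimal $R$, and using (21) and (22), we get
$$\Psi'(p)=-\frac a2\int_0^ys\,q'(s)\,ds=\frac{aJ_6Y^3z^2}{360\,p^2}\Big(\frac{2z}{3p}-\frac12+O(\varepsilon)\Big).\tag{23}$$
Integrating over $[p,p+1]$ shows that $\Psi(p+1)-\Psi(p)$ has the sign of $z/z_p-1+O(\varepsilon)$. Comparing an equilibrium mixture with its neighbours yields (c). If $p-1$ lies outside the domain of $\Psi$, the lower bound in (c) is automatic, because $z_{p-1}\le p-1$.

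It remains to show that no large integer is skipped. The second differential of $\Phi(p,R)$, on an increment $(\dot p,\dot R)$, is
$$\frac{aq'(y)}{2p}(\dot R-y\dot p)^2-\int\big(\dot p\,\partial_p\ln\chi+\dot R\,\partial_R\ln\chi\big)^2\chi\,d\nu .$$
At a zero of $\Psi'$ we have $y=3Y/4+O(\varepsilon^2)$, so $q'(y)<0$. The form is then negative definite, because for $\dot R=y\dot p$ the bracket in the integral equals $\dot p\ln\varphi(t\sqrt y)$. Hence $\Psi''<0$ at every zero of $\Psi'$.

At fixed $T<1/3$, $z$ diverges as $\varepsilon\to0$. By (23), $\Psi'$ then has exactly one zero $\hat p\in(z,2z)$, and $\Psi$ increases before it and decreases after it. The point $\hat p$ is continuous in $\varepsilon$ and diverges, so it passes through every large integer $p$. For nearby $\varepsilon$, that integer is the unique integer maximizer of $\Psi$. With (a) and (b), this proves (d). ∎

Since $z_p\sim3p/4$, we obtain the growth of the saturation number of Theorem 1:
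$$K(d,T)\sim\frac{2VJ_6}{45J_4}\cdot\frac1{2/3-d}\qquad(d\uparrow2/3,\ 0<T<1/3),\tag{24}$$
where $V,J_4,J_6$ are evaluated at $\tau=3T$. For $p\ge2$, the transition from $p$ to $p+1$ is of first order: by (a), an overlap must jump from zero to the common value of the others.

Near $(d,T)=(2/3,1/3)$ we have $V\sim3(1-d-T)$, $J_4\to2$ and $J_6\to16$. By (c), every $p\ge1$ occupies a wedge with its vertex at this point. The boundary between the phases $p$ and $p+1$ is asymptotically
$$1-d-T=\frac{15\,p(p+1)}{8(2p+1)}\Big(\frac23-d\Big).\tag{25}$$

### 4.4 Pure and parallel states with two patterns

In the exceptional window $|z-1|\le B\varepsilon$, Theorem 3 shows that equilibrium involves at most two patterns. We close this gap by solving the case $P=2$ for all parameters.

For $0\le v\le u<1$ put $\Delta=(1-ur^2)(1-vr^2)$ and
$$A(u,v)=(1-uv)\int_0^1\frac{r^2}{\Delta}\,dr,\qquad D(u,v)=\int_0^1\frac{1-r^2}{\Delta}\,dr .$$

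**Theorem 4.** *For $P=2$ and $0<T<1-d$ there is exactly one stable state, and it depends continuously on $(d,T)$. The pure state and the 2-mixture are therefore the equilibrium state exactly when they are stable. Their stability boundaries are*
$$d=\frac D{A+D},\qquad T=\frac A{(A+D)^2},\qquad0<u<1,$$
*with $v=0$ and $v=u$ respectively. Where neither is stable, the equilibrium is a parallel state with $m_1>m_2>0$.*

Set $u=\tanh^2x_1\ge v=\tanh^2x_2$. We use the identity
$$\frac{x_1}{\tanh x_1}=\int_0^1\frac{dr}{1-ur^2}=D+A\,\frac{1-v}{1-uv}.$$
It gives $\partial_{x_1}\Phi=a\sqrt u\,E_1$ and, symmetrically, $\partial_{x_2}\Phi=a\sqrt v\,E_2$, where
$$E_1=(d-\tau D)+(a-\tau A)\frac{1-v}{1-uv},\qquad E_1-E_2=(a-\tau A)\frac{u-v}{1-uv}.$$
Reading off the sign of the transverse eigenvalue, we find three cases.

- A pure state is stable if and only if $\tau A\le a$, equivalently $\tau D\ge d$.
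- A solution with $u>v>0$ has $\tau A=a$ and $\tau D=d$.
- A 2-mixture is stable if and only if $\tau A\ge a$, equivalently $\tau D\le d$.

The equality cases give the stated curves.

Now use the coordinates $\omega=uv$ and $\psi=(1-u)(1-v)/(1-uv)$, which determine $(u,v)$. In these coordinates
$$\Delta=(1-r^2)(1-\omega r^2)+(1-\omega)\psi r^2 .$$
So $\Delta$ decreases with $\omega$, while $\Delta/(1-\omega)$ increases with $\omega$. Thus $D$ is strictly increasing in $\omega$, $A$ is strictly decreasing in $\omega$, and both are strictly decreasing in $\psi$.

Suppose there are two distinct stable states, with $\omega\le\omega'$. The second is not pure, since the pure state is unique.

If the first is not the 2-mixture, then $D'\le D$ and $A'\ge A$. The former inequality forces $\psi'\ge\psi$, and the latter then forces the two states to coincide.

If the first is the 2-mixture, the second has $u'>v'>0$, and hence $\Delta'<(1-\sqrt{\omega'}r^2)^2$. The function
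$$A(u,u)=(1-u^2)\sum_{j\ge0}\frac{j+1}{2j+3}u^j$$
has positive Taylor coefficients, so it is increasing. Therefore $A'>A(\sqrt{\omega'},\sqrt{\omega'})\ge A\ge a/\tau$, which contradicts $\tau A'=a$.

The stable state is thus unique. It must be the global maximizer, and a unique maximizer depends continuously on the parameters. ∎

### 4.5 The phase diagram

We can now return to the Gibbs measure, with $P\to\infty$, $P/N\to0$ and $T<1-d$. All limits below hold in probability.

For $d<2/3$, Section 2.1 and Theorem 1 show that the Euclidean distance from $\beta\mathbf m$ to the set of equilibrium states tends to zero. These states have at most $K$ non-zero entries. They are bounded away from the origin because $\max\Phi>0$. Hence at least one overlap is macroscopic.

For $d\ge2/3$, (4) and (16) give $\Phi(\mathbf x,v)<\Phi(0,\mathbb Eh^2)$ whenever $\mathbf x\ne0$. Moreover $2\,\partial_v\Phi(0,v)=\mathbb E\operatorname{sech}^2(\sqrt vZ)-\tau$. The only equilibrium state with $P=\infty$ is therefore $(0,V)$, and
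$$\max_\mu|m_\mu|\to0,\qquad|\mathbf m|^2\to\frac{T^2V}a,\qquad\frac{\ln Z_N}N\to\ln2+\mathbb E\ln\cosh(\sqrt VZ)-\frac{\tau V}2 .$$
The network is ordered, but no single pattern is retrieved.

Collecting the results, we obtain the following diagram for large $P$.

| Region | Equilibrium states |
|---|---|
| $T\ge1-d$ | paramagnetic |
| $T<1-d$, $d<2/3$ | between $1$ and $K(d,T)$ patterns, independently of $P$ |
| $T<1-d$, $d\uparrow2/3$ | staircase of $p$-mixtures, governed by (24) and (25) |
| $T<1-d$, $d\ge2/3$ | $P$-mixture, with overlaps of order $P^{-1/2}$ |

## 5 Discussion

We have studied how many patterns the multitasking network retrieves at equilibrium. The dilution $d=2/3$ was known from expansions at the critical line [2,5]. It turns out to separate, at every noise level $0<T<1-d$, a network that selects a bounded number of patterns from one that spreads over all of them. At fixed $T<1/3$, the number of patterns retrieved with equal strength can be made arbitrarily large by approaching this dilution from below.

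Theorem 3 corrects the earlier picture. In [4], odd mixtures of $p<P$ patterns were reported to be stable only at small dilution, and the near-critical expansion of [5] found no stable partial mixtures. In fact partial mixtures of every size are global minima of the free energy in suitable regions. They arise where the fourth cumulant of the entries is small enough to compete with the sixth, so an expansion stopped at fourth order cannot detect them.

Some questions remain open. The proof of Theorem 1 gives no explicit upper bound on $K$, and for $P\ge3$ we have not located the transitions between hierarchical phases away from $d=2/3$. We have also not described the states that replace the $P$-mixture below $T_P$. Finally, it would be interesting to know whether saturation and the staircase survive at extensive load.
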